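# A short proof of Pène's central limit theorems in the Prokhorov metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under a multiple decorrelation hypothesis, Pène proved the Prokhorov rate $O(n^{-1/2+\alpha})$ in the multidimensional central limit theorem, and the corresponding rate for the averaging method. We give short, self-contained proofs of both theorems. The characteristic function of the sum and its Gaussian counterpart satisfy, up to small errors, the same linear recurrence, and this recurrence is a contraction. The argument also improves the first rate to $n^{-1/2}e^{C\sqrt{\log n}}$.

## 1. Introduction

### Statements

Let $T$ preserve a Borel probability measure $\nu$ on a metric space $\Omega$, and write $\mathbb E$ for expectation. Fix $\eta\in(0,1]$. Let $[h]$ be the $\eta$-Hölder constant of $h$, and put $\|h\|=\|h\|_\infty+[h]$. Throughout we assume Pène's hypothesis, for some $r\ge1$.

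**Property $(\mathcal P_r)$.** There are $\delta\in(0,1)$ and a polynomial $P$ with nonnegative coefficients such that, for all bounded Hölder $h_i:\Omega\to\mathbb C$ and all integers $0\le k_1<\dots<k_m$, $0\le l_1<\dots<l_{m'}$ and $N\ge0$,

$$
\Big|\operatorname{Cov}\Big(\prod_{i=1}^m h_i\circ T^{k_i},\prod_{j=1}^{m'}h_{m+j}\circ T^{N+l_j}\Big)\Big|
\le\Big(\prod_i\|h_i\|_\infty+\sum_i[h_i]\prod_{j\ne i}\|h_j\|_\infty\Big)P(l_{m'})\,\delta^{N-rk_m}.
$$

Write $\Pi(X,Y)$ for the Prokhorov distance between the laws of $X$ and $Y$. It is the infimum of those $a>0$ for which $\mathbb P(X\in B)\le\mathbb P(\operatorname{dist}(Y,B)<a)+a$ for all Borel sets $B$. We use the Euclidean norm on $\mathbb R^d$; another norm changes $\Pi$ by a bounded factor.

For a centred, bounded Hölder function $f:\Omega\to\mathbb R^d$, put

$$
D(f)=\mathbb E[f\otimes f]+\sum_{m\ge1}\mathbb E\big[f\otimes (f\circ T^m)+(f\circ T^m)\otimes f\big].
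$$

**Theorem 1.** *If $D(f)$ is nondegenerate, there is $C$ such that, for all $n\ge2$,*

$$
\Pi\Big(\frac1{\sqrt n}\sum_{j=0}^{n-1}f\circ T^j,\ \mathcal N(0,D(f))\Big)\le n^{-1/2}e^{C\sqrt{\log n}}.
$$

*In particular, this distance is $O(n^{-1/2+\alpha})$ for every $\alpha>0$.*

Next, let $F:\mathbb R^d\times\Omega\to\mathbb R^d$ be $C^2$ in the first variable, with $F$, $\partial_xF$ and $\partial_x^2F$ bounded and measurable. Assume that $F$ and $\partial_xF$ are uniformly $\eta$-Hölder in the second variable. Put $\bar F(x)=\mathbb EF(x,\cdot)$ and $\tilde F=F-\bar F$. Fix $x\in\mathbb R^d$, and consider the continuous solutions of

$$
\dot x^\varepsilon_t=F(x^\varepsilon_t,T^{\lfloor t/\varepsilon\rfloor}\omega),\qquad \dot w_t=\bar F(w_t),\qquad x_0^\varepsilon=w_0=x.
$$

Let $e^\varepsilon_t=x^\varepsilon_t-w_t$.

**Theorem 2.** *For each $s>0$, the limit $\Sigma=\lim_{\varepsilon\to0}\varepsilon^{-1}\mathbb E[e^\varepsilon_s\otimes e^\varepsilon_s]$ exists. If $D(\tilde F(w_t,\cdot))$ is nondegenerate for all $t\in[0,s]$, then for every $\alpha>0$,*

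$$
\Pi\big(e_s^\varepsilon/\sqrt\varepsilon,\ \mathcal N(0,\Sigma)\big)=O(\varepsilon^{1/2-\alpha}).
$$

### Previous results

For i.i.d. vectors with three moments, Yurinskii [13] obtained the optimal Prokhorov rate $n^{-1/2}$. Theorem 1 with rate $O(n^{-1/2+\alpha})$, and Theorem 2, are due to Pène [10, Theorems 2.2 and 3.4], who developed a method of Jan [4]. I know of no other proof under $(\mathcal P_r)$.

Later results use other hypotheses or other distances.

- Pène [11] obtained the rate $n^{-1/2}$ in the Wasserstein distance $\mathcal W_1$.
- Stein's method gives optimal or nearly optimal rates for smooth or Lipschitz test functions [3, 8], for convex sets in the case of expanding maps [7], and in $\mathcal W_2$ for scalar sums under functional correlation bounds [1].
- Jirak [5] obtained optimal $\mathcal W_p$ rates for scalar sums under physical dependence conditions.

Through $\Pi\le\mathcal W_p^{p/(p+1)}$, optimal $\mathcal W_1$ and $\mathcal W_2$ rates give only the Prokhorov rates $n^{-1/4}$ and $n^{-1/3}$. Moreover, for $r>1$, Property $(\mathcal P_r)$ decorrelates a past from a future only across a gap proportional to the length of the past. Arguments that delete a short window from the middle of the sum therefore do not apply directly.

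### What is new

The proof in [10] is an induction on an exponent, with weighted $L^2$ remainders in the inductive hypothesis. Each step splits the error into five terms. Each term is estimated together with its derivatives up to order $\lfloor d/2\rfloor+1$, as required by Yurinskii's smoothing inequality. The scheme is then repeated for averaging, using further estimates from [9].

Our proof makes three simplifications.

1. **A contraction replaces the induction.** Centring the exponentials of blocks gives a recurrence whose coefficients have absolute sum less than one.
2. **No characteristic function is differentiated.** Gaussian smoothing and Fourier inversion suffice. Theorem 1 needs no higher moments of the sums.
3. **The Fourier argument is done once**, for a triangular array, and serves both theorems.

The sharper rate in Theorem 1 is a by-product. We do not obtain the exact rate $n^{-1/2}$.

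Several ingredients are borrowed. Blocks of growing length, with a remainder that is a product of many small factors, come from [4, 10]. The telescoping is in the style of Tikhomirov [12], and recurrences involving centred exponentials go back to Heinrich [2]. Section 5 follows Khas'minskii's linearisation [6] and uses a standard clustering argument, as in [9]. No result of these papers is used in the proofs.

## 2. An array version, and notation

Intervals of indices are intervals of integers. Both theorems will follow from the next statement.

**Proposition 3.** *Let $K,\kappa>0$ and $n\ge2$. Let $f_0,\dots,f_{n-1}:\Omega\to\mathbb R^d$ be centred, with $\|f_j\|\le K$. Put $S_I=\sum_{j\in I}f_j\circ T^j$ and $W=S_{[0,n)}/\sqrt n$. Suppose that*

- *(a) $\mathbb E\langle u,S_I\rangle^2\ge(\kappa|I|-K)|u|^2$ for all $u\in\mathbb R^d$ and all intervals $I\subset[0,n)$;*
- *(b) $\Sigma$ is a covariance matrix with $|\operatorname{Cov}W-\Sigma|\le K/\sqrt n$.*

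*Then $\Pi(W,\mathcal N(0,\Sigma))\le n^{-1/2}e^{C\sqrt{\log n}}$, where $C$ depends only on $d,K,\kappa$ and the data in $(\mathcal P_r)$.*

All constants in its proof depend only on these quantities. Since $\Pi\le1$, we may assume that $n$ is large. We call a quantity *negligible* if it is $O(n^{-c})$ for every $c$, uniformly in the other variables.

Increasing $r$ weakens $(\mathcal P_r)$, so we take $r\ge2$ to be an integer. Define

$$
L=\lceil\log^2n\rceil,\qquad a_0=0,\quad a_{k+1}=ra_k+L,\qquad M=\Big\lceil\sqrt{(d+1)\log_2n}\,\Big\rceil,\qquad A=a_M.
$$

Then $M\ge3$ and $2^M\le A\le Lr^M$, so

$$
L\le A\le e^{C\sqrt{\log n}},\qquad 2^M=n^{O(1)},\qquad A^{-M}\le n^{-d-1}.\tag{1}
$$

We use $(\mathcal P_r)$ in two ways. First, it gives $|\operatorname{Cov}(g,h\circ T^m)|\le C\|g\|\|h\|\delta^m$. Summing, we get, for disjoint intervals $I$ and $J$,

$$
|\mathbb E\langle u,S_I\rangle\langle u,S_J\rangle|\le C|u|^2\delta^{\operatorname{dist}(I,J)}.\tag{2}
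$$

Second, call $\prod_{j\in I}h_j\circ T^j$ a *word on $I$* if $\|h_j\|_\infty\le1$ and $[h_j]\le n$ for all $j$. For all $l,k\ge0$ we have:

> **(D)** A word on $[l,l+a_k)$ and a word on $[l+a_{k+1},n)$ have negligible covariance.

This is trivial if either interval is empty. Otherwise, shift time by $l$ and use $a_{k+1}-ra_k=L$. The covariance is then at most $(1+n^2)P(n)\delta^L$.

## 3. The contracting recurrence

Fix $u\in\mathbb R^d$. For $0\le l\le n$, put

$$
\varphi_l=\mathbb E\exp\big(i\langle u,S_{[l,n)}\rangle\big),\qquad
\gamma_l=\exp\big(-\tfrac12\mathbb E\langle u,S_{[l,n)}\rangle^2\big).
$$

**Lemma 4.** *If $0<|u|\le A^{-3}$, then*

$$
|\varphi_0|\le e^{-n|u|^2/(2A)}+Cn^{-d},\qquad |\varphi_0-\gamma_0|\le CA^3|u|+Cn^{-d}.
$$

**Proof.** Put $\rho=A|u|$. Then $\rho\le A^{-2}$ and $\rho^3\le|u|^2$.

*Step 1: the recurrence.* Fix $0\le l\le n-A$. Define blocks $U_k$, for $k<M$, and tails $V_k$, for $k\le M$, by

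$$
U_k=\langle u,S_{[l+a_k,\,l+a_{k+1})}\rangle,\qquad V_k=\langle u,S_{[l+a_k,\,n)}\rangle.
$$

Put

$$
\beta_k=\mathbb Ee^{iU_k},\qquad Y_k=\prod_{j<k}(e^{iU_j}-\beta_j),\qquad Y_0=1.
$$

Since $|U_j|\le K\rho$, we have $|Y_k|\le(2K\rho)^k$. In particular, $|Y_M|\le A^{-M}\le n^{-d-1}$.

From $V_k=U_k+V_{k+1}$ we get $Y_ke^{iV_k}=\beta_kY_ke^{iV_{k+1}}+Y_{k+1}e^{iV_{k+1}}$. Hence

$$
e^{iV_0}=\sum_{k<M}\beta_kY_ke^{iV_{k+1}}+Y_Me^{iV_M}.
$$

Expanding the product writes $Y_k$ as a sum of $2^k$ words on $[l,l+a_k)$, while $e^{iV_{k+1}}$ is a word on $[l+a_{k+1},n)$. Taking expectations and using (D) gives

$$
\varphi_l=\sum_{k<M}c_k\,\varphi_{l+a_{k+1}}+O(n^{-d-1}),\qquad c_k=\beta_k\,\mathbb EY_k.\tag{3}
$$

The coefficients $c_k$ may depend on $l$.

*Step 2: the recurrence is a contraction.* Put $v_0=\mathbb EU_0^2$ and $v_1=\mathbb EU_0U_1$. Both are $O(\rho^2)$. Taylor's formula gives $\beta_j=1-\frac12\mathbb EU_j^2+O(\rho^3)$ and $e^{iU_j}-\beta_j=iU_j+O(\rho^2)$. Also $\mathbb EY_1=0$. Therefore

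$$
c_0=1-\frac{v_0}2+O(\rho^3),\qquad c_1=0,\qquad c_2=-v_1+O(\rho^3),\qquad\sum_{k\ge3}|c_k|=O(\rho^3).\tag{4}
$$

By (a), $v_0\ge(\kappa L-K)|u|^2$. By (2), $|v_1|\le C|u|^2$. Since $\rho^3\le|u|^2$ and $L$ is large,

$$
\sum_{k<M}|c_k|\le1-\Big(\frac{\kappa L}2-C\Big)|u|^2\le1-|u|^2.\tag{5}
$$

*Step 3: the Gaussian satisfies the same recurrence.* For $k\le M$, (2) gives

$$
\mathbb EV_0^2-\mathbb EV_k^2=\mathbb E(V_0-V_k)^2+2\,\mathbb E(V_0-V_k)V_k=O(\rho^2).
$$

Thus the numbers $\gamma_{l+a_k}\in(0,1]$ differ from one another by $O(\rho^2)$. With (4), this yields

$$
\sum_{k<M}c_k\gamma_{l+a_{k+1}}=(1-v_0/2-v_1)\,\gamma_{l+a_1}+O(\rho^3).
$$

On the other hand, $\mathbb EV_0^2-\mathbb EV_1^2=v_0+2v_1+2\,\mathbb EU_0V_2$, and the last term is negligible by (2). So $\gamma_l=e^{-v_0/2-v_1}\gamma_{l+a_1}+O(n^{-d-1})$, and hence

$$
\gamma_l=\sum_{k<M}c_k\,\gamma_{l+a_{k+1}}+O(\rho^3+n^{-d-1}).\tag{6}
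$$

*Step 4: iteration.* Suppose that $|z_l|\le B$ for $n-A<l\le n$, and that

$$
|z_l|\le(1-|u|^2)\max_{l<j\le l+A}|z_j|+b\qquad(0\le l\le n-A).
$$

Start at $l=0$ and apply this inequality until the index exceeds $n-A$. This takes between $\lfloor n/A\rfloor\ge n/(2A)$ and $n$ steps. Summing the geometric series of errors,

$$
|z_0|\le Be^{-n|u|^2/(2A)}+b\min(n,|u|^{-2}).
$$

By (3) and (5), this applies to $z=\varphi$ with $B=1$ and $b=Cn^{-d-1}$. That gives the first bound.

For $l>n-A$ we have $|\langle u,S_{[l,n)}\rangle|\le K\rho$, so $\varphi_l-\gamma_l=O(\rho^3)$ by Taylor's formula. By (3), (5) and (6), we may therefore take $z=\varphi-\gamma$, with $B=C\rho^3$ and $b=C(\rho^3+n^{-d-1})$. Since $\rho^3|u|^{-2}=A^3|u|$, the second bound follows. ∎

## 4. Proofs of Proposition 3 and Theorem 1

By its definition, the metric $\Pi$ is at most the total variation distance. For random vectors on the same space, it also satisfies

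$$
\Pi(X,Y)\le a+\mathbb P(|X-Y|>a)\qquad(a>0).\tag{7}
$$

**Proof of Proposition 3.** Let $Z\sim\mathcal N(0,\Sigma)$. By (a), (b) and the decay of correlations, the eigenvalues of $\Sigma$ lie in $[\kappa/2,C]$. Put

$$
\Delta(t)=\big|\mathbb Ee^{i\langle t,W\rangle}-\mathbb Ee^{i\langle t,Z\rangle}\big|,
$$

and apply Lemma 4 with $u=t/\sqrt n$. Its second bound and (b) give

$$
\Delta(t)\le CA^4/\sqrt n\qquad(|t|\le A).
$$

Its first bound and $A\ge\log^2n$ give

$$
\Delta(t)\le e^{-A/2}+Cn^{-d}+e^{-\kappa A^2/4}=O(n^{-d})\qquad(A<|t|\le\sqrt n/A^3).
$$

Let $G$ be a standard Gaussian vector independent of $W$ and $Z$, and put $\sigma=A^4/\sqrt n\le1$. Let $p_W$ and $p_Z$ be the densities of $W+\sigma G$ and $Z+\sigma G$. By Fourier inversion,

$$
\begin{aligned}
\|p_W-p_Z\|_\infty&\le\int\Delta(t)\,e^{-\sigma^2|t|^2/2}\,dt\\
&\le\frac{CA^{d+4}}{\sqrt n}+Cn^{-d/2}+2\sigma^{-d}\int_{|y|>A}e^{-|y|^2/2}\,dy
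=O\Big(\frac{A^{d+4}}{\sqrt n}\Big).
\end{aligned}
$$

The total variation distance between the smoothed laws equals $\int(p_Z-p_W)_+$. Outside the ball of radius $A$ we bound the integrand by $p_Z$, so only a Gaussian tail appears:

$$
\int(p_Z-p_W)_+\le CA^d\|p_W-p_Z\|_\infty+\mathbb P(|Z+\sigma G|>A)=O\Big(\frac{A^{2d+4}}{\sqrt n}\Big).
$$

By (7), adding $\sigma G$ moves each law by at most $\sigma A+\mathbb P(|G|>A)=O(A^5/\sqrt n)$. The triangle inequality gives

$$
\Pi(W,Z)=O\big(A^{2d+4}/\sqrt n\big),\tag{8}
$$

and (1) completes the proof. ∎

**Proof of Theorem 1.** Take $f_j=f$ and $\Sigma=D(f)$. Exponential decay of correlations gives $\operatorname{Cov}S_I=|I|D(f)+O(1)$, which implies both (a) and (b). ∎

## 5. Proof of Theorem 2

Replacing $(F,\varepsilon)$ by $(sF,\varepsilon/s)$, we may assume that $s=1$. Put $n=\lceil1/\varepsilon\rceil$, and keep $L$ and $a_k$ from Section 2. Constants may now depend on $F$ and on the order of the moment considered.

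### Moments

**Lemma 5.** *Fix an even integer $q$ and $K>0$. Outside a set of $O((nL)^{q/2})$ tuples $(j_1,\dots,j_q)\in[0,n)^q$, the expectation $\mathbb E\prod_ih_i\circ T^{j_i}$ is negligible, uniformly over centred $h_i:\Omega\to\mathbb R$ with $\|h_i\|\le K$.*

**Proof.** Let $l=\min_i j_i$. One of the $q$ disjoint intervals $[l+a_k,l+a_{k+1})$, $1\le k\le q$, contains no $j_i$. After merging factors with equal times and dividing by a constant, we can apply (D). Up to a negligible error, the expectation splits into the expectation for the group of times in $[l,l+a_k)$ times that for the remaining times.

Repeating this, we obtain a product of expectations over groups of diameter less than $a_q=O(L)$. The groups depend only on the tuple. If some group has a single member, the product vanishes. Otherwise there are $c\le q/2$ groups, and the number of such tuples is $O(n^cL^{q-c})=O((nL)^{q/2})$. ∎

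Write $e_t=e^\varepsilon_t$ and $\omega_t=T^{\lfloor t/\varepsilon\rfloor}\omega$. Let $\Phi_t$ be the invertible matrices solving $\dot\Phi_t=-\Phi_t\,\partial_x\bar F(w_t)$ with $\Phi_1=\mathrm{Id}$. Put

$$
b_t=\tilde F(w_t,\omega_t),\qquad J_t=\Phi_t\,\partial_x\tilde F(w_t,\omega_t),\qquad H_t=\int_t^1J_\tau\,d\tau.
$$

The entries of $b_t$ and $J_t$ are centred functions of $\omega_t$, with uniformly bounded Hölder norms. By Lemma 5, a product of $q$ such entries at times $(t_1,\dots,t_q)\in[0,1]^q$ has negligible expectation outside a set of volume $O((L\varepsilon)^{q/2})$. On that set the expectation is bounded.

For even $p$, expand $p$-th powers as multiple integrals, entry by entry. Taking $q=p$ for single integrals and $q=2p$ for double integrals gives, uniformly in $t\in[0,1]$,

$$
\Big\|\int_0^tb_\tau\,d\tau\Big\|_{L^p}+\|H_t\|_{L^p}=O(\sqrt{L\varepsilon}),\qquad
\Big\|\int_0^1H_\tau b_\tau\,d\tau\Big\|_{L^p}=O(L\varepsilon).\tag{9}
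$$

### Linearisation

Apply Taylor's formula to $\dot e_t=F(w_t+e_t,\omega_t)-\bar F(w_t)$. Outside finitely many times,

$$
\dot e_t=b_t+O(|e_t|),\qquad\frac d{dt}(\Phi_te_t)=\Phi_tb_t+J_te_t+O(|e_t|^2).
$$

The first relation, (9) and Gronwall's lemma give $\sup_t\|e_t\|_{L^p}=O(\sqrt{L\varepsilon})$ for every even $p$.

Now integrate the second relation. Since $e_0=0$ and $H_1=0$, integration by parts gives $\int_0^1J_te_t\,dt=\int_0^1H_t\dot e_t\,dt$. Hence

$$
e_1-\int_0^1\Phi_tb_t\,dt=\int_0^1H_tb_t\,dt+O\Big(\int_0^1\big(|H_t||e_t|+|e_t|^2\big)\,dt\Big).
$$

By (9) and Cauchy–Schwarz, the right side has $L^p$ norm $O(L\varepsilon)$.

Put $g_t=\Phi_t\tilde F(w_t,\cdot)$. These functions are centred and satisfy $\|g_t\|\le C$ and $\|g_t-g_{t'}\|_\infty\le C|t-t'|$. Define $S_I$ and $W$ as in Proposition 3, with $f_j=g_{j/n}$. If $t\in[0,1)$ and $j=\lfloor t/\varepsilon\rfloor$, then $|t-j/n|\le2\varepsilon$. So, uniformly in $\omega$,

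$$
\int_0^1\Phi_tb_t\,dt=\varepsilon S_{[0,n)}+O(\varepsilon)=\sqrt\varepsilon\,W+O(\varepsilon).
$$

The last step uses $n\varepsilon=1+O(\varepsilon)$ and $|W|\le C\sqrt n$. Consequently, for every even $p$,

$$
\big\|e_1/\sqrt\varepsilon-W\big\|_{L^p}=O(L\sqrt\varepsilon).\tag{10}
$$

### Covariances

For $m\ge0$, put $\Gamma_m(t,t')=\mathbb E[g_t\otimes(g_{t'}\circ T^m)]$ and $\Gamma_{-m}(t,t')=\Gamma_m(t',t)^{\mathsf T}$. Then

$$
\operatorname{Cov}S_I=\sum_{j,k\in I}\Gamma_{k-j}(j/n,k/n),\qquad D(g_t)=\sum_{m\in\mathbb Z}\Gamma_m(t,t).
$$

Each $\Gamma_m$ is $O(\delta^{|m|})$, and is Lipschitz uniformly in $m$. In particular, $D(g_t)$ is continuous in $t$. Taking the geometric mean of these two bounds, we get, for $m=k-j$ and $t\in[j/n,(j+1)/n]$,

$$
|\Gamma_m(j/n,k/n)-\Gamma_m(t,t)|\le C\delta^{|m|/2}\sqrt{(|m|+2)/n}.
$$

Average over $t$ and sum over $j,k\in I=[l,l')$. Since $\sum_{j\in I,\,k\in\mathbb Z\setminus I}\delta^{|k-j|}=O(1)$, we obtain

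$$
\operatorname{Cov}S_I=n\int_{l/n}^{l'/n}D(g_t)\,dt+O\big(1+|I|/\sqrt n\big).\tag{11}
$$

### Conclusion

By (11), condition (b) holds with $\Sigma=\int_0^1D(g_t)\,dt$. Together with (10) for $p=2$, this shows that $\varepsilon^{-1}\mathbb E[e_1\otimes e_1]\to\Sigma$. Nondegeneracy has not been used so far.

Under the nondegeneracy hypothesis, the matrices

$$
D(g_t)=\Phi_t\,D(\tilde F(w_t,\cdot))\,\Phi_t^{\mathsf T}
$$

are positive definite, uniformly on $[0,1]$ by continuity. So (11) also gives (a) for large $n$. Proposition 3 yields $\Pi(W,\mathcal N(0,\Sigma))=O(\varepsilon^{1/2-\alpha})$.

Finally, choose an even $p>1/\alpha$. By (7), (10) and Markov's inequality,

$$
\Pi(e_1/\sqrt\varepsilon,W)\le\varepsilon^{1/2-\alpha}+O\big((L\varepsilon^\alpha)^p\big)=O(\varepsilon^{1/2-\alpha}).
$$

The triangle inequality proves Theorem 2. ∎

## 6. Two variants

**Rapid decay.** Pène notes that her theorems remain true when $\delta^m$ in $(\mathcal P_r)$ is replaced by a sequence decaying faster than every power of $m$. Our proof covers this case. We may assume that the sequence is nonincreasing. Take $L=\lceil n^\theta\rceil$ with $\theta>0$ small. Then (D) still holds, (2) holds with a rapidly decaying factor, and $A=n^{\theta+o(1)}$. The proofs of (8), (10) and (11) are unchanged. For $0<\alpha<1/2$, choosing $\theta<\alpha/(2d+4)$ and $p$ large gives the rates $O(n^{-1/2+\alpha})$ and $O(\varepsilon^{1/2-\alpha})$.

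**The case $r=1$.** Under $(\mathcal P_1)$ with exponential decay, we may take $a_k=kL$ and $M=\lceil(d+1)\log_2n\rceil$. Then (1) and (D) still hold, and $A=O(\log^3n)$. So (8) improves the rate in Theorem 1 to $O(n^{-1/2}(\log n)^{6d+12})$.

## References

1. Y. Hafouta and J. Leppänen, *Optimal CLT error bounds in the second order Wasserstein metric via Stein's method for weakly dependent sequences*, arXiv:2610.30352.
2. L. Heinrich, *A method for the derivation of limit theorems for sums of m-dependent random variables*, Z. Wahrsch. Verw. Gebiete 60 (1982), 501–515.
3. O. Hella, J. Leppänen and M. Stenlund, *Stein's method for dynamical systems*, arXiv:1701.02966.
4. C. Jan, *Vitesse de convergence dans le TCL pour des chaînes de Markov et certains processus associés à des systèmes dynamiques*, C. R. Acad. Sci. Paris Sér. I 331 (2000), 395–398.
5. M. Jirak, *Optimal Cramér-type moderate deviation principles, optimal transport and weak dependence*, arXiv:2612.02925.
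6. R. Z. Khas'minskii, *On stochastic processes defined by differential equations with a small parameter*, Theory Probab. Appl. 11 (1966), 211–228.
7. J. Leppänen, *A multivariate Berry–Esseen theorem for time-dependent expanding dynamical systems*, arXiv:2403.16349.
8. J. Leppänen and M. Stenlund, *Sunklodas' approach to normal approximation for time-dependent dynamical systems*, arXiv:1906.03217.
9. F. Pène, *Averaging method for differential equations perturbed by dynamical systems*, ESAIM Probab. Statist. 6 (2002), 33–88.
10. F. Pène, *Multiple decorrelation and rate of convergence in multidimensional limit theorems for the Prokhorov metric*, Ann. Probab. 32 (2004), 2477–2525; arXiv:math/0509008.
11. F. Pène, *Rate of convergence in the multidimensional central limit theorem for stationary processes. Application to the Knudsen gas and to the Sinai billiard*, Ann. Appl. Probab. 15 (2005), 2331–2392; arXiv:math/0602501.
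12. A. N. Tikhomirov, *On the convergence rate in the central limit theorem for weakly dependent random variables*, Theory Probab. Appl. 25 (1980), 790–809.
13. V. V. Yurinskii, *A smoothing inequality for estimates of the Lévy–Prokhorov distance*, Theory Probab. Appl. 20 (1975), 1–10.
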